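\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\sha}{\mathbin{\sqcup\!\sqcup}}

\begin{document}

\title{Integral Structures of Euler Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study the abelian group generated by the
Euler sums of weight $n$. Its rank is expected to be the Fibonacci
number $f_n$, and Zhao has conjectured that it has a basis consisting
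of Euler sums. We prove that every Euler sum is an integral
combination of the $2^{n-1}$ sums $\zeta(\bar s_1,s_2,\dots,s_l)$, and
a combination with odd denominators of the $f_n$ sums among them with
all $s_j\in\{1,2\}$. The second statement is a $2$-integral
strengthening of Zlobin's conjecture. Both proofs are elementary, and
the relations they produce generate all motivic relations. We also
bound the number of Euler sums needed as generators over $\Z$ in terms
of the indices of the Soul\'e characters. Under a weak growth
hypothesis on these indices the bound is $O(f_n\,n\log n)$. Zhao's
conjecture itself remains open.

\section{Introduction}
The multiple zeta values (MZVs) are the nested series
$$\zeta(s_1,\dots,s_l)=\sum_{k_1>\dots>k_l>0}
\frac1{k_1^{s_1}\cdots k_l^{s_l}},$$
where the $s_j$ are positive integers and $s_1>1$. Inserting signs
$x_j=\pm1$ gives the \emph{(alternating) Euler sums}
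\begin{equation}
\zeta(s_1,\dots,s_l;x_1,\dots,x_l)=\sum_{k_1>\dots>k_l>0}\
\prod_{j=1}^l\frac{x_j^{k_j}}{k_j^{s_j}},\qquad (s_1,x_1)\ne(1,1).
\end{equation}
We record a sign $x_j=-1$ by a bar over $s_j$, and call
$s_1+\dots+s_l$ the weight. Let $\Lambda_n\subset\R$ be the abelian
group generated by the Euler sums of weight $n$, with $\Lambda_0=\Z$.
Put $f_0=f_1=1$ and $f_n=f_{n-1}+f_{n-2}$. Broadhurst conjectured that
$\Lambda_n$ has rank $f_n$, and Deligne and Goncharov \cite{DG} proved
that $f_n$ is an upper bound.

Three finer problems are stated by Zhao \cite{Zh}. His Main
Conjecture~1 says that the extended double shuffle relations give all
relations among Euler sums; the computations in \cite{BBV} have since
shown that further relations are needed. His Main Conjecture~2 says
that $\Lambda_n$ has a $\Z$-basis consisting of Euler sums. The third
is Zlobin's conjecture (see also \cite{Zl,BBV}) that $\Q\Lambda_n$ is
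spanned by the $f_n$ sums
\begin{equation}\label{equ:zlobin}
\zeta(\bar s_1,s_2,\dots,s_l),\qquad s_j\in\{1,2\},\quad
s_1+\dots+s_l=n.
\end{equation}

Over $\Q$, other spanning sets of size $f_n$ have been obtained by
motivic methods by Deligne \cite{D2}, Glanois \cite{Gl}, Charlton
\cite{Ch} and Machida \cite{Ma}. Less is known about denominators.
Hirose and Sato \cite{HS} found a complete system of motivic relations,
and expanded the \emph{rescaled} sums $(-2)^l\zeta$ with odd
denominators in a rescaled basis of Deligne's type. For the sums
themselves their basis does require powers of $2$: it contains
$\zeta(\bar3)$, and $\zeta(\bar2,1)=-\zeta(\bar3)/6$. For MZVs, the
values without entries $1$ generate over $\Z$ by \cite{HMSW}, and Hirose
\cite{Hi} has recently shown that Hoffman's values generate with odd
denominators. Our first two results are the corresponding statements
for Euler sums.

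\begin{thm}\label{thm:Z}
For every positive integer $n$ the group $\Lambda_n$ is generated by the
$2^{n-1}$ sums $\zeta(\bar s_1,s_2,\dots,s_l)$ of weight $n$.
\end{thm}

\begin{thm}\label{thm:two}
The sums \eqref{equ:zlobin} generate a subgroup of finite odd index in
$\Lambda_n$. In other words, every Euler sum is a linear combination of
them whose coefficients are rational numbers with odd denominators.
\end{thm}

Odd denominators do occur: the expansion of $\zeta(3,1,1)$ in \cite{Zh}
has the denominator $39$. Our third result estimates how many Euler sums
are needed to remove all denominators. For an odd $k\ge3$ and a prime
$p$, the Soul\'e character
$$\chi_{k,p}:{\rm Gal}\big(\overline\Q/\Q(\mu_{p^\infty})\big)
\longrightarrow\Z_p$$
is given modulo $p^m$ by the Kummer character of
$\prod_{0<j<p^m,\,p\nmid j}(1-e^{2\pi ij/p^m})^{j^{k-1}}$. Put
$$\epsilon_k=\prod_p\,[\Z_p:{\rm im}\,\chi_{k,p}].$$

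\begin{thm}\label{thm:odd}
There is an absolute constant $C$ such that, for every $n\ge2$, the
group $\Lambda_n$ is generated by at most
$$C f_n\,n\log n+n\sum_{3\le k\le n,\ k\ {\rm odd}}
f_{n-k}\log_2\epsilon_k$$
Euler sums of weight $n$.
\end{thm}

Thus Main Conjecture~2 predicts the number of generators correctly up to
a factor $O(n\log n)$, provided that $\log\epsilon_k=O(f_k/k)$. This
hypothesis allows doubly exponential growth. The odd part of
$\epsilon_k$ is known to be that of $|K_{2k-2}(\Z)|$, and Vandiver's
conjecture would give $\epsilon_k\le2$. We do not prove the hypothesis,
and it does not follow from Soul\'e's estimates \cite{So}.

Sections \ref{sec:alg}--\ref{sec:cong} contain the proofs of the first
two theorems and use no motives. We differentiate iterated integrals in
a parameter, which is the confluence method of Hirose and Sato. After a
rescaling, the integrals in section \ref{sec:cong} belong to the family
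they study in \cite{HS}. Reduction modulo $2$ is also the main device in
\cite{D2,HS,Hi} and in the proof of the Deligne--Drinfeld conjecture
\cite{OA,Wi}. The new ingredient is the congruence in
Theorem~\ref{thm:key}, which holds in $\Lambda_n$ without rescaling.
Motivic consequences and Theorem~\ref{thm:odd} are treated in section
\ref{sec:mot}.

\section{Iterated integrals and the algebra $\fA$}\label{sec:alg}
As in \cite{Zh} we use the forms
$$a=\frac{dt}t,\qquad b=\frac{dt}{1-t},\qquad c=\frac{-dt}{1+t},$$
and the first letter of a word is the outermost form in an iterated
integral.

\begin{defn}
Let $\fA=\Z\langle a,b,c\rangle$. A word is \emph{admissible} if it
neither begins with $b$ nor ends with $a$. Let $\fA^0$ be the span of
the admissible words, including the empty one, and put $Z(w)=\int_0^1w$
for $w\in\fA^0$.
\end{defn}

The Euler sums of weight $n$ are the values of $Z$ on the admissible
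words of length $n$. In particular
$$\zeta(\bar s_1,s_2,\dots,s_l)=Z(a^{s_1-1}c\cdots a^{s_l-1}c).$$
Let $\Lambda'_n\subset\Lambda_n$ be generated by these sums, with
$\Lambda'_0=\Z$. The shuffle formula $Z(u)Z(v)=Z(u\sha v)$ gives
$\Lambda_j\Lambda_k\subset\Lambda_{j+k}$ and
$\Lambda'_j\Lambda'_k\subset\Lambda'_{j+k}$. We need the well known
fact that regularization introduces no denominators.

\begin{lem}\label{lem:reg}
The elements $b^i\sha u\sha a^j$, with $i,j\ge0$ and $u$ an admissible
word, form a $\Z$-basis of $\fA$. Those not involving $b$ form a
$\Z$-basis of $\Z\langle a,c\rangle$.
\end{lem}
\begin{proof}
Every word is uniquely of the form $b^iua^j$ with $u$ admissible. This
word has coefficient $1$ in $b^i\sha u\sha a^j$. In every other word of
that product, the number of initial $b$'s plus the number of final $a$'s
is less than $i+j$. So the change of basis is unitriangular.
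\end{proof}

For $0<t<1$ define $L_w(t)$, linearly in $w\in\fA$, by
\begin{equation}\label{equ:L}
L_{b^i\sha u\sha a^j}(t)=\frac{(-\log(1-t))^i}{i!}\,
\frac{(\log t)^j}{j!}\int_0^tu .
\end{equation}
These are the usual regularized iterated integrals. They satisfy
$dL_{\omega w}=\omega L_w$ for $\omega\in\{a,b,c\}$. Set
$$\cM_n=\sum_{w}\Lambda_{n-|w|}L_w,\qquad
\cM'_n=\sum_{w\text{ without }b}\Lambda'_{n-|w|}L_w,$$
where $w$ runs over words of length $|w|\le n$.

If $F(t)=P(\log t)+o(1)$ as $t\to0$ for a polynomial $P$, we write
$F(0)=P(0)$. We define $F(1)$ in the same way using $\log(1-t)$. These
are the ordinary limits whenever the latter exist.

\begin{prop}\label{prop:M}
{\rm(i)} If $F\in\cM_n$, then $F(0),F(1)\in\Lambda_n$.

{\rm(ii)} If $dF\in a\cM_{n-1}+b\cM_{n-1}+c\cM_{n-1}$, and one of
$F(0)$, $F(1)$ lies in $\Lambda_n$, then $F\in\cM_n$.

Both statements hold for $\cM'$ and $\Lambda'$ if the term with $b$ is
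omitted.
\end{prop}
\begin{proof}
At $0$ the function \eqref{equ:L} has the value $0$, unless it is the
constant $1$. At $1$ it has the value $Z(u)$ if $i=j=0$, and $0$
otherwise. So (i) follows from Lemma~\ref{lem:reg}. In (ii), the rule
$dL_{\omega w}=\omega L_w$ provides $F_1\in\cM_n$ with $dF_1=dF$. By (i)
the constant $F-F_1$ lies in $\Lambda_n\subset\cM_n$. The primed case is
proved in the same way.
\end{proof}

Next we let the poles move. Put $e_p=ds/(s-p)$. Let $p_1,\dots,p_n$ be
real numbers outside $(0,1)$ with $p_1\ne1$ and $p_n\ne0$. For the word
$w=e_{p_1}\cdots e_{p_n}$, which we again call admissible, set
$$I(w)=\int_{1>s_1>\dots>s_n>0}\ \prod_{i=1}^n\frac{ds_i}{s_i-p_i}.$$
Put $p_0=1$ and $p_{n+1}=0$, and let $w_{\hat\imath}$ be $w$ with its
$i$-th letter deleted. For an unordered pair of distinct labels $p,q$
define
$$\partial_{pq}w=\sum_{i=1}^n\Big(\big[\{p_{i-1},p_i\}=\{p,q\}\big]
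-\big[\{p_i,p_{i+1}\}=\{p,q\}\big]\Big)w_{\hat\imath},$$
where $[P]$ is $1$ if $P$ holds and $0$ otherwise. Only admissible words
occur in $\partial_{pq}w$, because the coefficient vanishes when
$p_{i-1}=p_{i+1}$.

\begin{lem}\label{lem:diff}
Suppose that the labels depend smoothly on a parameter and that distinct
labels never meet. Then for every admissible word $w$
\begin{equation}\label{equ:diff}
dI(w)=\sum_{\{p,q\}}I(\partial_{pq}w)\,d\log(p-q),
\qquad\text{and}\qquad\sum_{\{p,q\}}\partial_{pq}w=0.
\end{equation}
\end{lem}
\begin{proof}
The first formula is Goncharov's \cite[Theorem 2.1]{Go}, in the form
used in \cite{HS}. The second sum equals
$\sum_i([p_i=p_{i+1}]-[p_{i-1}=p_i])w_{\hat\imath}$. By admissibility two
equal neighbours are both letters of $w$. Deleting either of them gives
the same word, so the terms cancel in pairs.
\end{proof}

\section{The structure of Euler sums over $\Z$}\label{sec:Z}
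Theorem~\ref{thm:Z} asserts that $\Lambda_n=\Lambda'_n$. We begin with
the MZVs, for which the H\"older convolution of \cite{BBBL} suffices
(see also \cite{Zl}).

\begin{prop}\label{prop:mzv}
Every MZV of weight $n$ lies in $\Lambda'_n$.
\end{prop}
\begin{proof}
Let $w$ be an admissible word in $a,b$. Cut the path at $1/2$ and apply
$t\mapsto1-t$ to the upper half. This gives
$$Z(w)=\sum_{w=uv}L_{u^\dagger}(1/2)\,L_v(1/2),$$
where $u^\dagger$ is $u$ reversed, with $a$ and $b$ exchanged. Each of
$u^\dagger$ and $v$ is empty or ends with $b$. The substitution
$t\mapsto t/(1+t)$ maps $[0,1]$ onto $[0,1/2]$ and acts on the forms by
\begin{equation}\label{equ:mobius}
a\longmapsto a+c,\qquad b\longmapsto-c.
\end{equation}
Hence the two factors lie in $\Lambda'_{|u|}$ and $\Lambda'_{|v|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Put $v=-1/t$. For an admissible word $w$ of length $n$ in $e_0,e_1,e_v$
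let $G_w(t)=I(w)$. We show by induction on $n$ that $G_w\in\cM'_n$. The
case $n=0$ is clear. Since
$$d\log v=-a,\qquad d\log(v-1)=-a-c,$$
Lemma~\ref{lem:diff} and the induction hypothesis give
$dG_w\in a\cM'_{n-1}+c\cM'_{n-1}$.

If $e_v$ does not occur in $w$, then $G_w$ is a constant, which lies in
$\Lambda'_n$ by Proposition~\ref{prop:mzv}. If it does occur, then
$G_w(t)=O(t)$, because
\begin{equation}\label{equ:small}
0<\frac1{s-v}\le t\le\frac{2t}{1+s}\qquad(0\le s\le1).
\end{equation}
In both cases $G_w(0)\in\Lambda'_n$, so $G_w\in\cM'_n$ by
Proposition~\ref{prop:M}(ii). It follows that $G_w(1)\in\Lambda'_n$. Up
to sign, every Euler sum of weight $n$ is one of the numbers $G_w(1)$.
\end{proof}

\section{A family of Euler sum congruences}\label{sec:cong}
The sums \eqref{equ:zlobin} correspond to the admissible words in $a,c$
which do not contain $aa$. The next theorem lets us remove a factor $aa$
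modulo $2$.

\begin{thm}\label{thm:key}
Let $x$ and $y$ be words in $a,c$ such that $x$ is empty or ends with
$a$, and $y$ ends with $c$. Let $k\ge0$ and $n=|x|+|y|+k+2$. Then
\begin{equation}\label{equ:key}
\sum_{j=0}^kZ\big(x\,c^{k-j}a\,c^{j}a\,y\big)\in2\Lambda_n.
\end{equation}
\end{thm}

\begin{rem}
For empty $x$, $y=c$ and $k=0,1,2$, the theorem says that
$$\zeta(\bar3),\qquad\zeta(\bar1,3)+\zeta(\bar2,2),\qquad
\zeta(\bar1,1,3)+\zeta(\bar1,2,2)+\zeta(\bar2,1,2)$$
are divisible by $2$ in $\Lambda_3$, $\Lambda_4$ and $\Lambda_5$. All
three agree with the tables in \cite[\S3]{Zh}. For example, the second
is $-38\zeta(\bar2,1,1)-4\zeta(\bar2,2)-6\zeta(\bar1,2,1)$.
\end{rem}

We first explain how Theorem~\ref{thm:two} follows.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\Lambda''_n$ be generated by the sums \eqref{equ:zlobin}. Consider a
word
$$w=c^{k_0}a\,c^{k_1}a\cdots a\,c^{k_m},\qquad k_m\ge1,$$
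of length $n$. If it contains $aa$, then $k_i=0$ for some $0<i<m$. Apply
\eqref{equ:key} with $k=k_{i-1}$ and with $x$ the part of $w$ before
$c^{k_{i-1}}$. Modulo $2\Lambda_n$, this expresses $Z(w)$ through the
words in which $(k_{i-1},k_i)=(k,0)$ is replaced by $(k-j,j)$, for
$1\le j\le k$. When $k=0$ there are no such words.

Each replacement increases $\sum_r rk_r$, which is at most $n^2$. So the
process stops, and $Z(w)\in\Lambda''_n+2\Lambda_n$. By
Theorem~\ref{thm:Z} we get $\Lambda_n=\Lambda''_n+2\Lambda_n$. Thus
multiplication by $2$ is surjective on the finitely generated group
$\Lambda_n/\Lambda''_n$, which is therefore finite of odd order.
\end{proof}

For the proof of Theorem~\ref{thm:key} we split the pole $-1$ into the
two poles
$$u=-t,\qquad v=-1/t\qquad(0<t<1).$$
For an admissible word $w$ in $e_0,e_u,e_v$ write $G_w(t)=I(w)$, and
extend linearly. Define two substitutions with values in
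$\Z\langle a,c\rangle$ by
\begin{align*}
\pi(e_0)&=a,&\pi(e_u)&=-c,&\pi(e_v)&=-c,\\
\theta(e_0)&=a,&\theta(e_u)&=a-c,&\theta(e_v)&=-c.
\end{align*}
The function $G_w$ is continuous at $t=1$, with $G_w(1)=Z(\pi w)$. We
need two propositions. The first isolates a factor $2$ in the
differential of $G_w$.

\begin{prop}\label{prop:dG}
For every nonempty admissible word $w=e_pw'$ in $e_0,e_u,e_v$,
\begin{equation}\label{equ:dG}
dG_w=\theta(e_p)\,G_{w'}+2a\,G_{\partial_{0u}w}
-(b+c)\,G_{\partial_{uv}w}.
\end{equation}
Moreover $G_w\in\cM_{|w|}$.
\end{prop}
\begin{proof}
By the second formula in \eqref{equ:diff}, we may add $a$ to each of the
six forms $d\log(p-q)$ in the first. The results are as follows.
$$\begin{array}{c|cccccc}
\{p,q\}&\{1,0\}&\{1,u\}&\{1,v\}&\{0,u\}&\{0,v\}&\{u,v\}\\ \hline
d\log(p-q)&0&-c&-a-c&a&-a&-a-b-c\\
d\log(p-q)+a&a&a-c&-c&2a&0&-b-c
\end{array}$$
The label $1$ occurs only as $p_0$. Hence $\partial_{1q}w$ is $w'$ for
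$q=p$ and $0$ otherwise, and \eqref{equ:dG} follows. Since
$G_w(1)\in\Lambda_{|w|}$, the last assertion follows from
Proposition~\ref{prop:M}(ii) by induction on $|w|$.
\end{proof}

The last term of \eqref{equ:dG} disappears when $e_u$ and $e_v$ are
symmetrized. Let $W$ be the $\Z$-span of the empty word and of all
products
\begin{equation}\label{equ:W}
S_1\,e_0\,S_2\,e_0\cdots S_m\,e_0\,e_v^{\,r},\qquad
S_i=e_u^{\,j_i}\sha e_v^{\,k_i},
\end{equation}
with $m,j_i,k_i\ge0$ and $r\ge1$.

\begin{prop}\label{prop:W}
If $w\in W$ is homogeneous of length $n$, then
$G_w-L_{\theta w}\in2\cM_n$.
\end{prop}
\begin{proof}
We first check that $\partial_{uv}W=0$. The operator $\partial_{uv}$ is a
sum over pairs of adjacent letters. It replaces a factor $e_ue_v$ by
$e_u-e_v$, and a factor $e_ve_u$ by $e_v-e_u$. In \eqref{equ:W} such a
factor lies inside one block $S_i$. This block is invariant under the
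exchange of the two positions, so the contributions cancel.

Next, $W$ is stable under the operators $\partial_{1p}$, which remove a
first letter $e_p$. Indeed, removing a first letter $e_u$ from
$e_u^{\,j}\sha e_v^{\,k}$ gives $e_u^{\,j-1}\sha e_v^{\,k}$ if $j\ge1$,
and similarly for $e_v$. A first letter $e_0$ occurs only when $S_1$ is
empty.

Put $D_w=\frac12(G_w-L_{\theta w})$. We prove $D_w\in\cM_n$ by induction
on $n$. For $n=0$ we have $D_w=0$. For $n\ge1$, formula \eqref{equ:dG}
gives
$$dD_w=\sum_{p\in\{0,u,v\}}\theta(e_p)\,D_{\partial_{1p}w}
+a\,G_{\partial_{0u}w}.$$
This lies in $a\cM_{n-1}+c\cM_{n-1}$ by the induction hypothesis and
Proposition~\ref{prop:dG}.

Every word in $w$ ends with $e_v$. Using \eqref{equ:small} and
$0<1/(s-u)\le1/s$, we see that $G_w(t)=O(t)$ as $t\to0$. Every word in
$\theta w$ ends with $c$, so $L_{\theta w}(t)=O(t)$ as well. Thus
$D_w(0)=0$, and Proposition~\ref{prop:M}(ii) completes the induction.
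\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $\tilde x$ and $\tilde y$ be obtained from $x$ and $y$ by writing
$e_0$ for $a$ and $e_v$ for $c$. The assumptions on $x$ and $y$ show that
$$w=\tilde x\,(e_u\sha e_v^{\,k})\,e_0\,\tilde y$$
has the form \eqref{equ:W}. Evaluating Proposition~\ref{prop:W} at
$t=1$, we get $Z(\pi w)-Z(\theta w)\in2\Lambda_n$ from
Proposition~\ref{prop:M}(i). Each word in $w$ contains $e_u$ exactly
once, so
$$\theta w-\pi w=\pm\,x\,(a\sha c^k)\,a\,y.$$
This is \eqref{equ:key}.
\end{proof}

The two theorems can be restated for the polylogarithms at $1/2$
considered in \cite{Zl}.

\begin{cor}
The numbers
$$\sum_{k_1>\dots>k_l>0}\frac{2^{-k_1}}{k_1^{s_1}\cdots k_l^{s_l}},
\qquad s_1+\dots+s_l=n,$$
generate $\Lambda_n$. Those with all $s_j\in\{1,2\}$ generate a subgroup
of odd index.
\end{cor}
\begin{proof}
These numbers are the $L_w(1/2)$ for words $w$ in $a,b$ ending with $b$.
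Order words by their number of $a$'s. Then the substitution
\eqref{equ:mobius} is triangular with diagonal entries $\pm1$. It sends a
word without $aa$ to a combination of words without $aa$. So the two
groups in question are $\Lambda'_n$ and $\Lambda''_n$.
\end{proof}

\section{Motivic Euler sums and the odd primes}\label{sec:mot}
Let $\cH=\bigoplus\cH_n$ be the $\Q$-algebra of motivic Euler sums, and
let $\Lambda^\fm_n\subset\cH_n$ be the lattice which they generate. The
period map sends $\Lambda^\fm_n$ onto $\Lambda_n$. Let $U$ be the
unipotent radical of the de Rham Galois group of mixed Tate motives over
$\Z[1/2]$. We use the following results of \cite{DG,D2}; see also
\cite{Gl}.
\begin{itemize}
\item[(M1)] The graded enveloping algebra of ${\rm Lie}\,U$ is
$\cU=\Q\langle\sigma_1,\sigma_3,\sigma_5,\dots\rangle$. There is an
isomorphism $\cH\cong\mathcal O(U)\otimes\Q[\zeta^\fm(2)]$ of graded
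algebras with $U$-action. In particular $\dim\cH_n=f_n$. We normalize
$\sigma_1$ and $\sigma_k$ to take the value $1$ on the primitive
elements $\log^\fm2$ and $\zeta^\fm(k)$ respectively.
\item[(M2)] The graded dual $\cH^*$ embeds $U$-equivariantly in
$V=\Q\langle\!\langle X_0,X_1,X_{-1}\rangle\!\rangle$, the de Rham
realization of the paths from $0$ to $1$ on
$\mathbb P^1\setminus\{0,\pm1,\infty\}$. The values of a functional on
Euler sums are, up to sign, coefficients of its image. An isomorphism
from the Betti to the de Rham fibre functor over a field $K$ sends the
straight path to a $K$-point of ${\rm Spec}\,\cH$.
\item[(M3)] An element $g\in U$ acts on $V$ as $\rho(g\cdot1)$. Here
$\rho(\Phi)$ fixes $X_0$, conjugates $X_1$ by $\Phi$ and $X_{-1}$ by
$\Phi(X_0,X_{-1},X_1)$, and then multiplies by $\Phi$. One has
$\rho(\Phi)\rho(\Psi)=\rho(\rho(\Phi)\Psi)$.
\end{itemize}

The proofs of Theorems \ref{thm:Z} and \ref{thm:key} are algorithms. Once
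all products are expanded by shuffles, they give one integral relation in
$\fA^0$ for each admissible word containing $b$, and one for each triple
$(x,y,k)$. Let $R_n$ be the group generated by these relations in weight
$n$, and let $\Z_{(2)}$ be the ring of fractions with odd denominator.

\begin{cor}\label{cor:mot}
The motivic versions of the sums \eqref{equ:zlobin} form a basis of
$\Lambda^\fm_n\otimes\Z_{(2)}$. Moreover $R_n\otimes\Z_{(2)}$ is the
module of all $\Z_{(2)}$-linear relations among motivic Euler sums of
weight $n$.
\end{cor}
\begin{proof}
Apart from shuffles, composition of paths and M\"obius substitutions, the
relations use only one operation: integrating \eqref{equ:diff} between
$t=0$ and $t=1$, for labels in $\Q(t)$, and taking regularized limits.
Relations obtained in this way hold for motivic iterated integrals by
\cite[Part 2]{HS}. So the quotient of the weight $n$ part of
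$\fA^0\otimes\Z_{(2)}$ by $R_n$ maps onto $\Lambda^\fm_n\otimes\Z_{(2)}$.
By the proof of Theorem~\ref{thm:two}, the quotient is generated by the
$f_n$ words corresponding to \eqref{equ:zlobin}. The target is free of
rank $f_n$ by (M1), so the map is an isomorphism.
\end{proof}

We turn to Theorem~\ref{thm:odd}, whose proof does not use this
corollary. The plan is to estimate one rational determinant at every
place of $\Q$. Let $K\supset\Q$ be a field, and choose
\begin{itemize}
\item a $K$-point $\tau$ of ${\rm Spec}\,\cH$, with components
$\tau_j\in\cH_j^*\otimes K$ and with $z=\tau(\zeta^\fm(2))\ne0$;
\item for each odd $k$, an element $s_k\in\cU_k\otimes K$ congruent to
$\gamma_k\sigma_k$ modulo products, with $\gamma_k\ne0$.
\end{itemize}
We consider the $f_n$ functionals
\begin{equation}\label{equ:func}
s_{k_1}\cdots s_{k_r}\tau_{2m},\qquad k_1+\dots+k_r+2m=n,\quad
k_i\text{ odd}.
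\end{equation}
Let $N_k$ be the total number of occurrences of $s_k$ in this list, and
let $N$ be the sum of the numbers $m$. Cutting at one occurrence shows
that
\begin{equation}\label{equ:Nk}
N_k\le\sum_{j=0}^{n-k}f_jf_{n-k-j}\le nf_{n-k}.
\end{equation}

\begin{lem}\label{lem:delta}
There is a nonzero $\delta\in\bigwedge^{f_n}\cH_n^*$, independent of $K$
and of the choices, such that the exterior product of the functionals
\eqref{equ:func} is $z^N\prod_k\gamma_k^{N_k}\cdot\delta$.
\end{lem}
\begin{proof}
Let $J$ be the augmentation ideal of $\cU$. By (M1), $\cH^*$ is a free
$\cU$-module and $\cH^*/J\cH^*$ is dual to $\Q[\zeta^\fm(2)]$. The class
of \eqref{equ:func} in $J^r\cH^*/J^{r+1}\cH^*$ is therefore
$\gamma_{k_1}\cdots\gamma_{k_r}z^m$ times a fixed rational vector. These
vectors form a basis of the associated graded space.
\end{proof}

\begin{prop}\label{prop:inf}
If $B$ consists of $f_n$ motivic Euler sums of weight $n$, then
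$|\delta(B)|\le(C_1n)^{nf_n}$ for an absolute constant $C_1$.
\end{prop}
\begin{proof}
Let $\tau$ be the real period point and put
$\tau^-=\sum_j(-1)^j\tau_j$. These points agree on $\zeta^\fm(2)$, so
$\tau=g\tau^-$ for some $g\in U(\R)$ by (M1). Take for $s_k$ the
component of degree $k$ of $g$. Then $\gamma_1=2\log2$,
$\gamma_k=2\zeta(k)$ for $k\ge3$, and $z=\zeta(2)$. All these numbers
exceed $1$.

Give $V$ the $\ell^1$-norm in each degree. Regularized Euler sums grow at
most exponentially with the weight, as one sees by cutting the path at
$1/2$. Hence the parts of degree $j$ of $\tau$, of $\tau^-$ and of their
inverses have norm at most $C_2^j$. On a word of length at most $n$, the
operator $\rho(\tau)$ inserts such series in at most $2n+1$ places. Its
component of degree $j$ thus has norm at most $((2n+1)C_2)^j$ there, and
the same holds for $\rho(\tau^-)$.

By (M3), $g$ acts as $\rho(\tau)\rho(\tau^-)^{-1}$. Expanding the inverse
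as a geometric series, we find that $s_k$ has norm at most $(C_3n)^k$ in
the degrees concerned. So each functional \eqref{equ:func} has norm at
most $(C_1n)^n$. A determinant is bounded by the product of the
$\ell^1$-norms of its rows, and the result follows from
Lemma~\ref{lem:delta}.
\end{proof}

At the finite places we use the Galois action on the pro-$p$ fundamental
group. Its use for integrality goes back to Deligne \cite{D1} and Ihara
\cite{Ih}; compare the denominator estimates for associators in
\cite{APS}. Put $\epsilon_1=2$, and let $v_p$ be the $p$-adic valuation.

\begin{prop}\label{prop:p}
Let $B_0$ be a $\Z$-basis of $\Lambda^\fm_n$. For every prime $p$,
$$v_p(\delta(B_0))\ge-\frac{12\,nf_n}{p}\,[p\le n+1]
-\sum_kN_k\,v_p(\epsilon_k).$$
\end{prop}
\begin{proof}
Let $q$ be a topological generator of $\Z_p^\times$ if $p$ is odd, and
let $q=3$ if $p=2$. Put $Q_k=\prod_{j=1}^k(q^j-1)$. The usual formula for
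$v_p(q^j-1)$ gives
\begin{equation}\label{equ:Q}
v_p(Q_k)\le\frac{6k}p\,[p\le k+1].
\end{equation}

Choose $g_0\in{\rm Gal}(\overline\Q/\Q)$ with cyclotomic character $q$.
Its eigenspaces split the weight filtration of the $p$-adic realization,
compatibly with tensor products. They therefore identify the Betti and de
Rham fibre functors over $\Q_p$, with $2\pi i$ sent to $1$. Let $\tau$ be
the point given by (M2). Then $z=-1/24$, so $v_p(z)\le0$.

Under this identification the completed $\Z_p$-span of the paths becomes
a Galois stable submodule $P$ of the series over $\Q_p$, and $\tau\in P$.
Let $P^i$ consist of its elements with no terms of degree less than $i$.
The terms of degree $i$ of the elements of $P^i$ form the $\Z_p$-span
$V_i$ of the words of length $i$. The element $g_0$ acts in degree $i$ by
$q^i$.

Let $\xi=\xi_i+\xi_{i+1}+\cdots\in P^i$. Applying
$\prod_{j=0}^{k-1}(g_0-q^{i+j})$ and $\prod_{j=1}^{k}(g_0-q^{i+j})$ to
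$\xi$ shows respectively that
\begin{equation}\label{equ:proj}
Q_k\,\xi_{i+k}\in V_{i+k},\qquad
Q_k\,\xi_i\in P^i+(\text{terms of degree}>i+k).
\end{equation}
In particular $Q_{2m}\tau_{2m}\in V_{2m}$.

An element $h\in{\rm Gal}(\overline\Q/\Q(\mu_{p^\infty}))$ acts through
$U(\Q_p)$ and preserves each $P^i$. By the two parts of \eqref{equ:proj},
its component $h_k$ of degree $k$ satisfies
$Q_k^2\,h_kV_i\subset V_{i+k}$. For odd $k\ge3$ the value of $h_k$ on
$\zeta^\fm(k)$ is
$$\pm\frac{\chi_{k,p}(h)}{(k-1)!\,(1-p^{k-1})}$$
by \cite{D1} and \cite[\S6]{Ih}. The value of $h_1$ on $\log^\fm2$ is, up
to sign, the Kummer character of $2$, whose image is $2\Z_p$. So for each
odd $k$ we can choose $h$ such that $s_k=h_k$ has
$v_p(\gamma_k)\le v_p(\epsilon_k)$.

With these choices, \eqref{equ:Q} shows that every value of a functional
\eqref{equ:func} on $\Lambda^\fm_n$ has valuation at least
$-(12n/p)[p\le n+1]$. Now apply Lemma~\ref{lem:delta}.
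\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Choose a basis $B$ of $\cH_n$ consisting of motivic Euler sums. The group
it generates has index $|\delta(B)/\delta(B_0)|$ in $\Lambda^\fm_n$. We
combine Propositions \ref{prop:inf} and \ref{prop:p} with \eqref{equ:Nk}
and the estimate $\sum_{p\le n+1}(\log p)/p=O(\log n)$. This gives
$$\log_2\left|\frac{\delta(B)}{\delta(B_0)}\right|\le
O(f_n\,n\log n)+n\sum_{3\le k\le n,\ k\ {\rm odd}}
f_{n-k}\log_2\epsilon_k.$$
As long as the group generated is not $\Lambda^\fm_n$, adjoin an Euler
sum lying outside it. Each step divides the index by at least $2$, so the
number of steps is bounded by the right hand side. Applying the period
map, we obtain the required generators of $\Lambda_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS}
A.~Alekseev, M.~Podkopaeva and P.~\v Severa, On rational Drinfeld
associators, \emph{Selecta Math.} \textbf{17} (2011), 47--65.

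\bibitem{BBV}
J.~Bl\"umlein, D.~J.~Broadhurst and J.~A.~M.~Vermaseren, The multiple
zeta value data mine, \emph{Comput. Phys. Commun.} \textbf{181} (2010),
582--625.

\bibitem{BBBL}
J.~M.~Borwein, D.~M.~Bradley, D.~J.~Broadhurst and P.~Lison\v ek, Special
values of multiple polylogarithms, \emph{Trans. Amer. Math. Soc.}
\textbf{353} (2001), 907--941.

\bibitem{Ch}
S.~Charlton, On motivic multiple $t$ values, Saha's basis conjecture, and
generators of alternating MZV's, \emph{Math. Ann.} (2025).

\bibitem{D1}
P.~Deligne, Le groupe fondamental de la droite projective moins trois
points, in: \emph{Galois groups over $\Q$}, Springer, 1989, 79--297.

\bibitem{D2}
P.~Deligne, Le groupe fondamental unipotent motivique de
$\mathbb G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$, \emph{Publ. Math. IH\'ES}
\textbf{112} (2010), 101--141.

\bibitem{DG}
P.~Deligne and A.~B.~Goncharov, Groupes fondamentaux motiviques de Tate
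mixte, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{38} (2005), 1--56.

\bibitem{Gl}
C.~Glanois, Motivic unipotent fundamental groupoid of
$\mathbb G_m\setminus\mu_N$ and Galois descents, \emph{J. Number Theory}
\textbf{160} (2016), 334--384.

\bibitem{Go}
A.~B.~Goncharov, Multiple polylogarithms and mixed Tate motives,
arXiv:math/0103059.

\bibitem{Hi}
M.~Hirose, Confluence relations, Hoffman basis over $\Z_{(2)}$, and the
Deligne--Drinfeld conjecture, arXiv:2610.23719.

\bibitem{HMSW}
M.~Hirose, T.~Maesaka, S.~Seki and T.~Watanabe, The $\Z$-module of
multiple zeta values is generated by ones for indices without ones,
preprint, 2025.

\bibitem{HS}
M.~Hirose and N.~Sato, The motivic Galois group of mixed Tate motives
over $\Z[1/2]$ and its action on the fundamental group of
$\mathbb P^1\setminus\{0,\pm1,\infty\}$, arXiv:2007.04288.

\bibitem{Ih}
Y.~Ihara, Braids, Galois groups, and some arithmetic functions,
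\emph{Proc. Int. Congress of Mathematicians (Kyoto, 1990)}, 99--120.

\bibitem{Ma}
W.~Machida, New Hoffman-type generators for alternating multiple zeta
values, arXiv:2610.11521.

\bibitem{OA}
OpenAI, The Deligne--Drinfeld conjecture, preprint, 2026,
github.com/openai/math.

\bibitem{So}
C.~Soul\'e, Perfect forms and the Vandiver conjecture, \emph{J. Reine
Angew. Math.} \textbf{517} (1999), 209--221.

\bibitem{Wi}
T.~Willwacher, The Deligne--Drinfeld conjecture after OpenAI,
arXiv:2610.15592.

\bibitem{Zh}
J.~Zhao, Double shuffle relations of Euler sums, arXiv:0705.2267.

\bibitem{Zl}
S.~A.~Zlobin, Special values of generalized polylogarithms,
arXiv:0712.1656.

\end{thebibliography}
\end{document}
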